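# A short proof of corona rigidity from the Open Colouring Axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vignati proved that OCA and $\mathrm{MA}_{\aleph_1}$ imply that every isomorphism between coronas of separable C\*-algebras is topologically trivial. We give a short, self-contained proof. It uses no lifting theorem, and it does not need Martin's Axiom.

## 1. Introduction

Let $A$ be a separable C\*-algebra, $M(A)$ its multiplier algebra, and $\pi\colon M(A)\to Q(A)=M(A)/A$ the quotient map. The unit ball $M(A)_1$ is a Polish space in the strict topology. Given an isomorphism $\Lambda\colon Q(A)\to Q(B)$, write $a\sim b$ if $\Lambda(\pi a)=\pi b$. Following Coskey and Farah [CF], call $\Lambda$ *topologically trivial* if
$$\Gamma=\{(a,b)\in M(A)_1\times M(B)_1: a\sim b\}$$
is Borel.

A *graph* on $\mathcal X$ is a symmetric irreflexive subset of $\mathcal X^2$. Todorčević's axiom OCA [T] says that, for every open graph on a separable metrizable space, either there is an uncountable clique or the space is a countable union of independent sets.

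**Theorem.** *Assume OCA. For all separable C\*-algebras $A$ and $B$, every isomorphism $Q(A)\to Q(B)$ is topologically trivial.*

### Previous results

Some axiom is needed, since the conclusion fails under the Continuum Hypothesis [PW]. For $\ell_\infty/c_0$, Shelah [S] proved the conclusion consistent and Veličković [Ve] derived it from $\mathrm{OCA}+\mathrm{MA}_{\aleph_1}$. De Bondt, Farah and Vignati [DFV] derived that case from OCA alone. Farah [F1] proved it for the Calkin algebra from OCA.

The general statement under $\mathrm{OCA}+\mathrm{MA}_{\aleph_1}$ is the main theorem of Vignati [V]. It confirmed the rigidity conjecture of [CF]. That proof starts from the lifting theorem of McKenney and Vignati [MV] for reduced products of finite-dimensional Banach spaces. It stratifies $Q(A)$ by such products, corrects the resulting liftings, and uniformizes them. Finally it describes $\Gamma$ both analytically and coanalytically.

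The most recent treatment I know is by Vignati and Yilmaz [VY], who also handle homomorphisms. They skip some steps by using the metric lifting theorem of [DV], but still rely on [MV] and on Martin's Axiom.

### What is new

The proof below needs no asymptotically additive liftings, nonmeagre ideals, stratification or cardinal invariants. To my knowledge, the removal of Martin's Axiom is also new. The proof has two parts.

1. We prove one inequality: if $a\sim b$, then along a suitable sequence of "windows" the local norm of $b$ is asymptotically bounded by that of $a$ (Proposition 3).
2. We apply a general lemma on open graphs (Lemma 5) directly to the pairs $(a,b)\in\Gamma$, each tagged with such a sequence. This gives a Borel formula for $\Gamma$.

Sections 2–5 contain the whole proof. Section 6 is a supplement that derives the other two results in the abstract of [V], also from OCA alone.

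Several ideas are borrowed. The graph in Lemma 1 is Veličković's [Ve], in the approximate form used in [F1, MV]. Lemma 4 is a variant of the principle $\mathrm{OCA}^\#$ of [DFV], proved by Moore's argument [M]. The use of chains in Lemma 5, and its last paragraph, adapt "Biba's trick" [DFV, F2]. All of these are proved here.

Besides elementary C\*-algebra theory and the Baire category theorem, we use two textbook facts.

* **(D1)** Let $F\subseteq P\times P'$ be a Borel subset of a product of nonempty Polish spaces. There is $g\colon P\to P'$ such that $(p,g(p))\in F$ whenever the section $F_p$ is nonempty, and whose restriction to some dense $G_\delta$ set is continuous. This follows from the Jankov–von Neumann theorem [K, 18.1, 21.6, 8.38].
* **(D2)** Every comeagre subset of $\mathcal P(\mathbb N)$ contains a set $\{T\cup J:J\subseteq S\}$ with $S$ infinite and disjoint from $T$. This is immediate from [B, Theorem 5.2].

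We assume OCA from now on.

## 2. Windows

If $A$ or $B$ is unital, both coronas are zero and there is nothing to prove. So assume both are nonunital. In each algebra fix an approximate unit $(e_n)_{n\ge0}$ of positive contractions with $e_{n+1}e_n=e_n$. We use the same notation in both algebras.

For an interval $I=[m,n]\subseteq\mathbb N$ put
$$e_I=e_n-e_m,\qquad \|x\|_I=\|e_Ixe_I\|.$$
Call $I$ a *window* if $m\geq1$, and then put $I^+=[m-1,n+1]$. Write $I>N$ if $\min I>N$, and $I_k\to\infty$ if $\min I_k\to\infty$. We have $e_{I^+}e_I=e_I$, and $e_Ie_{I'}=0$ when $I$ and $I'$ are disjoint.

If $0\le p\le q$ commute, then $\|xp\|\le\|xq\|$ and $\|px\|\le\|qx\|$. So the strictly continuous seminorm $\|\cdot\|_I$ increases with $I$. Recall that the norm is strictly lower semicontinuous and that multiplication is strictly continuous on bounded sets. We need four elementary facts.

**(W1)** $\|\pi x\|=\lim_m\|x(1-e_m)\|=\lim_N\sup_{I>N}\|x\|_I$.

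The first equality is standard. For the second, $\sup_n\|x\|_{[m,n]}=\|(1-e_m)x(1-e_m)\|$, which tends to $\|\pi x\|$.

**(W2)** If the intervals $I_k$ are pairwise disjoint and $y_k\in e_{I_k}M(A)e_{I_k}$ is a bounded sequence, then $y=\sum y_k$ converges strictly, $\|y\|=\sup\|y_k\|$, and $\|\pi y\|=\limsup\|y_k\|$.

This holds because the $y_k$ are mutually orthogonal and each $e_n$ annihilates almost all of them.

**(W3)** If the $I_k^+$ are pairwise disjoint and the $x_k$ are contractions, there is a contraction $c$ with $\|c-x_k\|_{I_k}=0$ for all $k$.

Take $c=\sum e_{I_k^+}x_ke_{I_k^+}$.

**(W4)** Let $I_k\to\infty$ and $x\in M(A)$. Every infinite subset of $\mathbb N$ has an infinite subset $L_0$ such that, for all infinite $L\subseteq L_0$,
$$\|\pi(pxp)\|=\limsup_{k\in L}\|x\|_{I_k},\qquad\text{where }p=\sum_{k\in L}e_{I_k}.$$

Choose $L_0$ so sparse that its windows are disjoint and $\sum_{k\ne l\in L_0}\|e_{I_k}xe_{I_l}\|<\infty$. Then apply (W2).

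## 3. Locality

In Lemmas 1 and 2, $\Theta$ and $\Theta^+$ are finitely additive maps from $\mathcal P(\mathbb N)$ to the positive contractions of $Q(A)$. They vanish on finite sets and satisfy
$$\Theta^+(S)\Theta(J)=\Theta(S\cap J)=\Theta(J)\Theta^+(S).$$

**Lemma 1.** *There are an infinite $S\subseteq\mathbb N$ and bounded, strictly continuous maps $f_n\colon\mathcal P(S)\to M(A)_{sa}$ such that $\inf_n\|\pi f_n(J)-\Theta(J)\|=0$ for every $J\subseteq S$.*

*Proof.* Identify the index set of $\Theta$ and $\Theta^+$ with the tree $2^{<\mathbb N}$. For $x\in2^{\mathbb N}$ and $J\subseteq\mathbb N$ put $x[J]=\{x{\restriction}k:k\in J\}$. Let $H$ be the Polish space of self-adjoint contractions in $M(A)$. Choose lifts $r_x\in H$ of $\Theta^+(x[\mathbb N])$ and $t_{x,J}\in H$ of $\Theta(x[J])$. Let
$$\mathcal X=\{(x,J,r_x,t_{x,J}) : x\in 2^{\mathbb N},\ J\subseteq\mathbb N\}\subseteq 2^{\mathbb N}\times\mathcal P(\mathbb N)\times H\times H.$$
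Given $\varepsilon>0$, join two points $(x,J,r,t)$ and $(x',J',r',t')$ of this product if
$$x\neq x',\qquad J\text{ and }J'\text{ agree on }\{k:x{\restriction}k=x'{\restriction}k\},\qquad \|r(t-t')r'\|>\varepsilon.$$
This is an open graph.

*The set $\mathcal X$ contains no uncountable clique.* Suppose it does. The points of the clique have distinct first coordinates, so write them as $(x,J_x,r_x,t_x)$. The union $C$ of the sets $x[J_x]$ satisfies $C\cap x[\mathbb N]=x[J_x]$ for each of them. Let $c$ lift $\Theta(C)$ and put $v_x=t_x-c$. Then $r_xv_x$ and $v_xr_x$ lie in $A$.

Since $H\times A$ is separable and metrizable, the clique has indices $x$ and $y_i\ne x$ with $r_{y_i}\to r_x$ strictly and $v_{y_i}r_{y_i}\to v_xr_x$ in norm. Then
$$r_x(t_x-t_{y_i})r_{y_i}=(r_xv_x)r_{y_i}-r_x(v_{y_i}r_{y_i})\to0$$
in norm, a contradiction.

Apply OCA for $\varepsilon=1,\frac12,\frac13,\dots$ and take closures in the product. We get closed sets $F_n$ and numbers $\varepsilon_n$ such that $F_n$ is independent in the $\varepsilon_n$-graph, and each point of $\mathcal X$ lies in sets $F_n$ with $\varepsilon_n$ arbitrarily small. Put
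$$P_{n,x}=\{J:\exists t\ (x,J,r_x,t)\in F_n\}.$$
Let $R_x$ be the set of pairs $(n,O)$ such that $O\subseteq\mathcal P(\mathbb N)$ is clopen and $P_{n,x}$ is dense in $O$. There are countably many possible pairs, so $R_x$ is a point of a Cantor space. By separability again, fix $x$ and $y_i\neq x$ with $(r_{y_i},R_{y_i})\to(r_x,R_x)$.

By (D1), choose $g_n\colon\mathcal P(\mathbb N)\to H$ with $(x,J,r_x,g_n(J))\in F_n$ for $J\in P_{n,x}$. Take a comeagre set $\mathcal C$ on which every $g_n$ is continuous and which avoids the boundary of every $\overline{P_{n,x}}$.

Suppose $J\in\mathcal C$ and $(x,J,r_x,t_{x,J})\in F_n$. Then $(n,O)\in R_x$ for some $O\ni J$, so $(n,O)\in R_{y_i}$ for large $i$. Hence $F_n$ contains a point $(y_i,J',r_{y_i},t')$ with $J'$ agreeing with $J$ on $\{k:x{\restriction}k=y_i{\restriction}k\}$. Compare this point with $(x,J,r_x,g_n(J))$ and with $(x,J,r_x,t_{x,J})$. Independence gives
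$$\|r_x(g_n(J)-t_{x,J})r_{y_i}\|\le2\varepsilon_n.$$
Letting $i\to\infty$ and then applying $\pi$, we get $\|\pi(r_xg_n(J)r_x)-\Theta(x[J])\|\le2\varepsilon_n$.

By (D2), $\mathcal C\supseteq\{T\cup J:J\subseteq S_0\}$ with $S_0$ infinite and disjoint from $T$. Put $S=x[S_0]$ and, for $J\subseteq S_0$,
$$f_n(x[J])=r_x\big(g_n(T\cup J)-t_{x,T}\big)r_x.$$
Since $\Theta$ is additive, these maps are as required. ∎

**Lemma 2.** *There are $k_0<k_1<\cdots$ and $1\le m_0<m_1<\cdots$ with the following property. Put $d_i=e_{[m_i,m_{i+1}]}$ and $p_L=\sum_{i\in L}d_i$. Then, for every $L\subseteq\mathbb N$ and $J=\{k_i:i\in L\}$,*
$$\Theta(J)=\Theta(J)\,\pi(p_L).$$

*Proof.* Take $S$ and $f_n$ from Lemma 1. For each $n$ and each finite $u\subseteq S$, choose a state $\omega$ of $Q(A)$ with $|\omega(\pi f_n(u))|=\|\pi f_n(u)\|$.

Consider an uncountable almost disjoint family of infinite sets $S'\subseteq S$. Finite sums of the elements $\Theta^+(S')$ are at most $1$, so each state is nonzero on only countably many of them. After shrinking $S$ to a member of the family, we may therefore assume that all the chosen states vanish on $\Theta^+(S)$.

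Let $r$ be a contraction lifting $1-\Theta^+(S)$. Then $\pi(r)\Theta(J)=0$ for $J\subseteq S$. By the Cauchy–Schwarz inequality,
$$\|\pi(rf_n(u))\|\ge\|\pi f_n(u)\|\qquad\text{for all $n$ and all finite }u\subseteq S.\tag{1}$$

Put $m_0=1$. Given $m_i$, choose first $k_i\in S$ and then $m_{i+1}$, larger than their predecessors, so that for all $n\le i$, $J\subseteq S$ and $u\subseteq S\cap[0,k_i]$:
$$\|(f_n(J)-f_n(J\cap[0,k_i)))\,e_{m_i}\|\le2^{-i},\tag{2}$$
$$\|(1-e_{m_{i+1}})f_n(J)e_{m_i}\|\le2^{-i},\tag{3}$$
$$\|f_n(u)(1-e_{m_{i+1}})\|\le\|rf_n(u)d_i\|+2^{-i}.\tag{4}$$
All large choices satisfy (2) and (3), because $J\mapsto f_n(J)e_{m_i}$ is a norm-continuous map from a compact space into $A$. For (4), let $m_{i+1}\to\infty$. The two norms tend to $\|\pi f_n(u)\|$ and $\|rf_n(u)(1-e_{m_i})\|$, and the first limit is at most the second by (1).

Fix $L$, the corresponding $J$, and $n$. Put $x=f_n(J)$ and $\eta=\|\pi x-\Theta(J)\|$, so that $\|\pi(rx)\|\le\eta$. For $i\notin L$ with $i>n$, the set $u=J\cap[0,k_{i+1})$ is contained in $[0,k_{i-1}]$. Using (2) at stage $i+1$ and (4) at stage $i-1$, we get
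$$\|xd_i\|\le\|f_n(u)(1-e_{m_i})\|+o(1)\le\|rf_n(u)d_{i-1}\|+o(1)\le\|rxd_{i-1}\|+o(1).$$
By (W1), $\limsup_{i\notin L}\|xd_i\|\le\eta$, where a limit superior over a finite set is read as $0$.

Let $D_i=e_{[m_{i-1},m_{i+2}]}$ for $i\geq 1$. By (3) and its adjoint, $\sum_i\|xd_i-D_ixd_i\|<\infty$. Also $d_i=d_iD_i$, and the intervals $[m_{i-1},m_{i+2}]$ are disjoint within each residue class of $i$ modulo $4$. So (W2) gives $\|\pi(xp_{\mathbb N\setminus L})\|\le4\eta$, and hence $\|\Theta(J)\pi(p_{\mathbb N\setminus L})\|\le5\eta$.

By the choice of $n$ we can make $\eta$ arbitrarily small. Since $\pi(p_{\mathbb N\setminus L})=1-\pi(p_L)$, the lemma follows. ∎

Now fix an isomorphism $\Lambda\colon Q(A)\to Q(B)$.

**Definition.** A *control* is a set $\sigma$ of pairs of windows such that, whenever $a\sim b$ and $\delta>0$,
$$\|b\|_I\le\|a\|_W+\delta\qquad\text{for all but finitely many }(I,W)\in\sigma.$$

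**Proposition 3.** *For any windows $I_k\to\infty$ there are $k_0<k_1<\cdots$ and windows $W_i\to\infty$ such that $\{(I_{k_i},W_i):i\in\mathbb N\}$ is a control.*

*Proof.* Pass to a subsequence on which the $I_k^+$ are disjoint. Apply Lemma 2 to
$$\Theta(J)=\Lambda^{-1}\pi\Big(\sum_{k\in J}e_{I_k}\Big),\qquad \Theta^+(J)=\Lambda^{-1}\pi\Big(\sum_{k\in J}e_{I_k^+}\Big),$$
and let $W_i=[m_i,m_{i+1}]$.

Suppose that $a\sim b$ and $\|b\|_{I_{k_i}}>\|a\|_{W_i}+\delta$ for all $i$ in an infinite set $L$. Shrink $L$ so that (W4) applies to both $a$ and $b$, and let $J=\{k_i:i\in L\}$. Then
$$\limsup_{i\in L}\|b\|_{I_{k_i}}=\|\Theta(J)\pi(a)\Theta(J)\|\le\|\pi(p_Lap_L)\|=\limsup_{i\in L}\|a\|_{W_i},$$
a contradiction. ∎

## 4. Two lemmas on open graphs

In this section $\mathcal X$ is any separable metrizable space.

**Lemma 4.** *Let $\mathcal G_0\supseteq\mathcal G_1\supseteq\cdots$ be countable families of open graphs on $\mathcal X$. One of the following holds.*

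*(a) $\mathcal X$ is a countable union of sets, each of which is independent in $\bigcup\mathcal G_k$ for some $k$.*

*(b) There are $G_k\in\mathcal G_k$ such that $\bigcup_kG_k$ has an uncountable clique.*

*Proof.* We may assume that no $\mathcal G_k$ is empty. Let $T=\prod_k(\mathcal G_{2^{k+1}}\times\{0,1\})$, a product of countable discrete spaces. Join $(x,\alpha)$ and $(y,\beta)$ in $\mathcal X\times T$ if $\alpha\neq\beta$ and their entries at the first place where they differ are $(G,0)$ and $(G,1)$, in some order, with $(x,y)\in G$. This graph is open, so OCA applies.

Suppose it has an uncountable clique. For sequences $\alpha$ occurring in the clique, $\alpha{\restriction}k$ determines the graph in $\alpha(k)$. By induction there are at most $2^k$ initial segments $\alpha{\restriction}k$, so at most $2^k$ graphs occur in place $k$. List them, with repetitions, as $G_i$ for $2^k\le i<2^{k+1}$, and choose any $G_0\in\mathcal G_0$. Then $G_i\in\mathcal G_i$. The clique projects injectively onto a clique of $\bigcup_iG_i$, so (b) holds.

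Otherwise $\mathcal X\times T=\bigcup_nE_n$ with each $E_n$ independent. For a finite initial segment $s$, let $\mathcal X_{n,s}$ be the set of $x$ whose section $(E_n)_x$ is dense in the cylinder of $s$. These sets cover $\mathcal X$, by the Baire category theorem.

Suppose $x,y\in\mathcal X_{n,s}$ and $(x,y)\in G\in\mathcal G_{2^{|s|+1}}$. Choose $\alpha\in(E_n)_x$ extending $s^\frown(G,0)$ and $\beta\in(E_n)_y$ extending $s^\frown(G,1)$. This gives an edge inside $E_n$, which is impossible. So (a) holds. ∎

**Lemma 5.** *Let $(G_w)_{w\in\Omega}$ be a countable family of open graphs on $\mathcal X$. Let each label $w$ have a nonempty finite interval $s(w)\subseteq\mathbb N$, called its support. Suppose that $\bigcup_{w\in D}G_w$ has no uncountable clique whenever the labels in $D$ have pairwise disjoint supports.*

*Then, for every $\sigma$-ideal $\mathcal I$ on $\mathcal X$ with $\mathcal X\notin\mathcal I$, there are sets $\mathcal U,\mathcal V\notin\mathcal I$ and $N$ such that*
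$$(\mathcal U\times\mathcal V)\cap G_w=\emptyset\qquad\text{whenever }s(w)>N.$$

*Proof.* A *chain* is a finite set $C$ of labels with pairwise disjoint supports. Put $G_C=\bigcap_{w\in C}G_w$, with $G_\emptyset=\mathcal X^2$. Write $C>k$ if all its supports are $>k$. Apply Lemma 4 to
$$\mathcal G_k=\{G_C: C>k\text{ and }|C|>k\}.$$

Suppose (b) holds, witnessed by chains $C_k$ and an uncountable clique $Z$. We will thin out the chains and then select one label from each, with disjoint supports.

*Thinning.* Choose a strictly increasing function $m$ such that the supports of $C_k$ lie in $(k,m(k)]$. Apply Lemma 4 again, on $Z$, to the families $\{G_{C_l}:l>m(j)\}$ for $j\in\mathbb N$.

By the hypothesis and OCA, each $G_{C_l}$ is countably chromatic. So is any finite union of these graphs. A subset of $Z$ that is independent in $\bigcup_{l>m(j)}G_{C_l}$ is a clique of $\bigcup_{l\le m(j)}G_{C_l}$, and is therefore countable. Thus (a) fails on $Z$. We obtain $l_j>m(j)$ such that, with $L=\{l_j:j\in\mathbb N\}$, the graph $\bigcup_{l\in L}G_{C_l}$ has an uncountable clique. Since $l_j\le m(k)$ implies $j<k$,
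$$|L\cap[0,m(k)]|\le k\qquad\text{for all }k.\tag{5}$$

*Selection.* We serve the indices $l\in L$ one at a time. Call an interval *available* if it lies to the right of all intervals chosen so far. At each step, among the available supports of the chains $C_l$ with $l$ unserved, choose one with least right endpoint, and declare its index served.

A step makes at most one support of each unserved chain unavailable, since such a support must contain the chosen endpoint. Suppose $k\in L$ is never served. As $|C_k|>k$, the chain $C_k$ has an available support at each of the first $k+1$ steps. The intervals chosen at these steps therefore end at or before $m(k)$. They serve $k+1$ distinct indices below $m(k)$, contradicting (5).

So we obtain labels $w_l\in C_l$, for all $l\in L$, with disjoint supports. Since $G_{C_l}\subseteq G_{w_l}$, this contradicts the hypothesis.

*Conclusion.* Hence (a) holds, and some $\mathcal Y\notin\mathcal I$ is independent in some $\bigcup\mathcal G_k$. Remove from $\mathcal Y$ all its relatively open subsets that lie in $\mathcal I$. Their union is in $\mathcal I$, by second countability. Now $\mathcal Y$ is nonempty and none of its nonempty relatively open subsets lies in $\mathcal I$.

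Every chain $C>k$ with $G_C\cap\mathcal Y^2\ne\emptyset$ has at most $k$ labels. Take a largest such $C$, possibly empty. Choose nonempty relatively open $\mathcal U,\mathcal V\subseteq\mathcal Y$ with $\mathcal U\times\mathcal V\subseteq G_C$, and choose $N\geq k$ above all supports of $C$. If $s(w)>N$ and $G_w$ met $\mathcal U\times\mathcal V$, then $C\cup\{w\}$ would be a larger such chain. ∎

## 5. Proof of the Theorem

Fix $\varepsilon>0$. We will find a Borel set $E_\varepsilon\subseteq M(A)_1\times M(B)_1$ with
$$\Gamma\subseteq E_\varepsilon\subseteq\{(a,b):\|\Lambda(\pi a)-\pi b\|\le6\varepsilon\}.\tag{6}$$
This suffices, since then $\Gamma=\bigcap_jE_{1/j}$.

Let $\mathcal X$ be the set of triples $(a,b,\sigma)$ with $(a,b)\in\Gamma$ and $\sigma$ a control. A control is a subset of a fixed countable set, and hence a point of a Cantor space. So $\mathcal X$ is separable and metrizable in the product topology.

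Say that $(a',b',\sigma)\in\mathcal X$ *matches* a pair $(a,b)\in M(A)_1\times M(B)_1$ *on* $(I,W)$ if
$$(I,W)\in\sigma,\qquad\|a-a'\|_W<\varepsilon,\qquad\|b-b'\|_I<\varepsilon.$$
For $\mathcal Y\subseteq\mathcal X$, let $[\mathcal Y]$ be the set of pairs $(a,b)$ such that
$$\forall N\ \exists M\ \forall I>M\ \exists W>N:\quad\text{some member of $\mathcal Y$ matches $(a,b)$ on $(I,W)$}.$$
The condition after the colon is open in $(a,b)$, and the four quantifiers range over countable sets. So $[\mathcal Y]$ is Borel for every $\mathcal Y$.

Let $\mathcal I$ be the $\sigma$-ideal generated by the sets $\mathcal Y$ with $\Gamma\not\subseteq[\mathcal Y]$.

**Step 1: $\mathcal X\notin\mathcal I$.** Suppose $(a_n,b_n)\in\Gamma\setminus[\mathcal Y_n]$ for each $n$. Then there are $N_n$ and windows $I_{n,k}>k$ such that no member of $\mathcal Y_n$ matches $(a_n,b_n)$ on any $(I_{n,k},W)$ with $W>N_n$.

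Apply Proposition 3 to the sequence whose $k$th term is the smallest window containing $I_{0,k},\dots,I_{k,k}$. By monotonicity of the seminorms, we get an infinite set $K$ and windows $W_k\to\infty$, for $k\in K$, such that
$$\sigma=\{(I_{n,k},W_k):k\in K,\ n\le k\}$$
is a control. Shrinking $K$, assume that the $W_k^+$ are disjoint.

Split $K$ into infinite sets $K_n$. By (W3) there is a contraction $c$ with $\|c-a_n\|_{W_k}=0$ for all $n$ and all $k\in K_n$. Choose $d$ with $(c,d)\in\Gamma$. Since $c-a_n\sim d-b_n$, the triple $(c,d,\sigma)$ matches $(a_n,b_n)$ on $(I_{n,k},W_k)$ for all large $k\in K_n$. So this triple belongs to no $\mathcal Y_n$.

**Step 2: the graphs.** A label is a tuple $w=(I,W,W',z)$ of three windows and an element $z$ of a fixed countable strictly dense subset of $M(A)_1$. Its support is $\hat I^+$, where $\hat I$ is the smallest window containing $I$, $W$ and $W'$.

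Join $(a,b,\sigma)$ and $(a',b',\sigma')$ in $G_w$ if, in one of the two orders,
$$(I,W)\in\sigma,\quad(I,W')\in\sigma',\quad\|a-z\|_W<\varepsilon,\quad\|a'-z\|_{W'}<\varepsilon,\quad\|b-b'\|_I>4\varepsilon.$$
These graphs are open. We check the hypothesis of Lemma 5.

Let $D$ be a set of labels with disjoint supports. By (W3) there is $(c,d)\in\Gamma$ with $\|c-z\|_W=\|c-z\|_{W'}=0$ for every $(I,W,W',z)\in D$. For each $(a,b,\sigma)\in\mathcal X$ we have $a-c\sim b-d$, so there is $n\geq1$ such that
$$\|b-d\|_I\le\|a-c\|_W+\varepsilon\qquad\text{for all }(I,W)\in\sigma\text{ with }I\not\subseteq[1,n].$$
Since $B$ is separable, any uncountable subset of $\mathcal X$ contains two distinct triples with the same $n$ and with $\|b-b'\|_{[1,n]}<\varepsilon$. Suppose they are joined in $G_w$ for some $w=(I,W,W',z)\in D$. Then $I\not\subseteq[1,n]$, and so
$$\|b-b'\|_I\le\|b-d\|_I+\|b'-d\|_I<4\varepsilon,$$
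a contradiction. Thus $\bigcup_{w\in D}G_w$ has no uncountable clique.

**Step 3: the Borel set.** Take $\mathcal U,\mathcal V,N$ from Lemma 5. Since $\mathcal U,\mathcal V\notin\mathcal I$, both $[\mathcal U]$ and $[\mathcal V]$ contain $\Gamma$. We claim:

> $(\dagger)$ For each $(a,b)\in\Gamma$ there is $M$ with the following property. If $I>M$, $W>N+1$, and some member of $\mathcal U$ matches a pair $(a,b')$ on $(I,W)$, then $\|b-b'\|_I<6\varepsilon$.

Since $(a,b)\in[\mathcal V]$, there is $M>N$ such that, for every $I>M$, some $(a_2,b_2,\sigma_2)\in\mathcal V$ matches $(a,b)$ on a pair $(I,W')$ with $W'>N+1$. Let $(a_1,b_1,\sigma_1)\in\mathcal U$ match $(a,b')$ on $(I,W)$.

Choose $z$ in the countable dense set so close to $a$ that $\|a_1-z\|_W<\varepsilon$ and $\|a_2-z\|_{W'}<\varepsilon$. The label $(I,W,W',z)$ has support $>N$, so its graph does not join these two triples. Therefore $\|b_1-b_2\|_I\le4\varepsilon$, which gives $(\dagger)$.

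Put $E_\varepsilon=[\mathcal U]$. If $(a,b')\in E_\varepsilon$, choose $b$ with $(a,b)\in\Gamma$. By $(\dagger)$ and (W1), $\|\pi(b-b')\|\le6\varepsilon$. This proves (6), and with it the Theorem. ∎

## 6. Supplement: two further consequences

Vignati [V] proved the next two statements from $\mathrm{OCA}+\mathrm{MA}_{\aleph_1}$. They play no part in the proof above.

**Corollary 6.** *Assume OCA. Let $X$ and $Y$ be second countable, locally compact, noncompact Hausdorff spaces. Every homeomorphism $\beta Y\setminus Y\to\beta X\setminus X$ is induced by a homeomorphism between subspaces of $Y$ and $X$ with compact complements.*

*Proof.* Let $A=C_0(X)$ and $B=C_0(Y)$, and let $\Lambda$ be the dual isomorphism. Write $|a|_K$ for the supremum of $|a|$ on $K$, and $y\to\infty$ when $y$ leaves every compact set.

*Locality.* Take $\varepsilon=1/7$ in Section 5. The compact sets $L_n=\{y:e_{[n,n+2]}(y)=1\}$ tend to infinity and cover $Y$ outside a compact set. For $y$ outside that set, choose $n(y)$ with $y\in L_{n(y)}$.

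Since $(0,0)\in[\mathcal U]$, there are windows $W_n\to\infty$ such that, for large $n$, a member of $\mathcal U$ matches $(0,0)$ on $([n,n+2],W_n)$. Let $K_n\subseteq X$ be the support of $e_{W_n}$. These sets are compact and tend to infinity. If $(a,b)\in\Gamma$, then $(\dagger)$ gives $|b|_{L_n}<1$ for all large $n$ such that $a$ vanishes on $K_n$. It follows that
$$\limsup_n\big(|b|_{L_n}-|a|_{K_n}\big)\le0\qquad\text{whenever }a\sim b.\tag{7}$$
Indeed, suppose $|a|_{K_n}\le\alpha<\beta\le|b|_{L_n}$ infinitely often. Compose $|a|$ and $|b|$ with a continuous $[0,1]$-valued function that is $0$ on $[0,\alpha]$ and $1$ on $[\beta,\infty)$. The resulting pair in $\Gamma$ contradicts the preceding statement.

*A local formula.* Let $P=C(X,[0,1])$ with the strict topology. By the Theorem and (D1), there is $f\colon P\to C(Y,[0,1])$ with $a\sim f(a)$ for all $a$, which is continuous on a dense $G_\delta$ set $G$. By (7) and the Baire category theorem in $G^2$, there are nonempty open $O,O'\subseteq P$ and $n_0$ such that
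$$|f(a)-f(a')|_{L_n}\le|a-a'|_{K_n}+0.1\qquad(a\in O\cap G,\ a'\in O'\cap G,\ n>n_0).$$
For large $n$, every $a\in P$ is within $1/n$ on $K_n$ of some $a^{(n)}\in O\cap G$. Choose $a^{(n)}$ depending only on $a{\restriction}K_n$, and put $\varphi_y(a)=f(a^{(n(y))})(y)$. Then
$$\limsup_{y\to\infty}|\varphi_y(a)-f(a)(y)|\le0.1.\tag{8}$$
To see this, let $y_k\to\infty$. For a generic $a'\in O'\cap G$, the numbers $|a-a'|_{K_{n(y_k)}}$ tend to $0$ along a subsequence. Along that subsequence, $f(a')(y_k)$ is within $0.1+o(1)$ of $\varphi_{y_k}(a)$. By (7) it is also within $o(1)$ of $f(a)(y_k)$.

*The point map.* Call $a\in P$ *$y$-small* if $\varphi_y(a)<1/2$. Fix a continuous $g\colon[0,1]\to[0,1]$ with $g=0$ on $[0,0.7]$ and $g(1)=1$. For all $y$ outside a compact set:

* $0$ is $y$-small and $1$ is not;
* if $a$ and $a'$ are $y$-small, so is $g\circ\max(a,a')$.

The first assertion follows from (8). If the second fails, take counterexamples at points $y_k\to\infty$ with the sets $K_{n(y_k)}$ disjoint. By Tietze's theorem, a single pair $a,a'$ is a counterexample at every $y_k$. By (8), $g\circ\max(f(a),f(a'))$ vanishes at almost all $y_k$. Since $g\circ\max(a,a')\sim g\circ\max(f(a),f(a'))$, another use of (8) gives a contradiction.

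So the interiors of the sets $\{a=1\}$, for $y$-small $a$, do not cover $K_{n(y)}$. Otherwise a finite subcover would produce a $y$-small function equal to $1$ on $K_{n(y)}$. Choose an uncovered point $h(y)\in K_{n(y)}$. Then
$$b(y)-a(h(y))\to0\quad\text{as }y\to\infty,\qquad\text{whenever }a\sim b.\tag{9}$$
By linearity it suffices to check this for $a\in P$ and $b=f(a)$. Suppose $y_k\to\infty$, $a(h(y_k))\to\alpha$ and $b(y_k)\to\beta\ne\alpha$. Compose $a$ with a continuous $[0,1]$-valued function that is $1$ near $\alpha$ and $0$ near $\beta$. For large $k$ the result is $y_k$-small and equals $1$ near $h(y_k)$, contrary to the choice of $h(y_k)$.

*The homeomorphism.* Note first that if $x_k,x_k'\to\infty$ and $a(x_k)-a(x'_k)\to0$ for all $a\in C_b(X)$, then $x_k=x'_k$ eventually. This again follows from Tietze's theorem.

The map $h$ tends to infinity and sends compact sets into compact sets. Suppose it is discontinuous at points $y_k\to\infty$. Choose a cluster value $x_k\ne h(y_k)$ of $h$ at each $y_k$. Then $x_k\to\infty$. By (9) and the continuity of $a$ and $b$, we get $a(x_k)-a(h(y_k))\to0$ for all $a$, a contradiction. So $h$ is continuous outside a compact set.

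Construct $h'$ from $\Lambda^{-1}$ in the same way. By (9) and the same observation, there are compact $K\subseteq Y$ and $K'\subseteq X$ outside which $h$ and $h'$ are continuous and $h'h$ and $hh'$ are the identity. Thus $h$ is a homeomorphism from $\{y\notin K:h(y)\notin K'\}$ onto $\{x\notin K':h'(x)\notin K\}$. Both sets have compact complement, and $h$ induces $\Lambda$ by (9). ∎

**Corollary 7.** *Assume OCA. If $D$ is a unital, separable, infinite-dimensional C\*-algebra, then neither $\ell_\infty(D)/c_0(D)$ nor $Q(D\otimes\mathcal K(\ell_2))$ embeds into the Calkin algebra.*

*Proof.* The first algebra embeds diagonally into the second, so suppose $\Phi$ embeds the first into the Calkin algebra. Take $A=\mathcal K(\ell_2)$ with the $e_n$ projections, and apply Lemma 2 to $\Theta(J)=\Theta^+(J)=\Phi([1_J])$. Keep only the coordinates $k_i$ and renumber them. We get orthogonal finite-rank projections $d_i$ with $\Phi([1_L])\le\pi(p_L)$ for all $L$. Applying this to $L$ and to its complement gives $\pi(p_L)\Phi([x])\pi(p_L)=\Phi([x1_L])$.

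Let $\Delta$ be a countably infinite set of contractions in $D$ at mutual distance at least $1/2$. For $x\in\Delta^{\mathbb N}$, choose a contraction $t_x$ lifting $\Phi([x])$ and put $F_i(x)=d_it_xd_i$. Since $\Phi$ is isometric, (W4) gives
$$\|F_i(x)-F_i(x')\|-\|x_i-x'_i\|\to0\qquad(x,x'\in\Delta^{\mathbb N}).\tag{10}$$

Refine the product topology on $\Delta^{\mathbb N}$ by making all the $F_i$ continuous. The result is separable and metrizable. For $(i,z)\in\mathbb N\times\Delta$, with support $\{i\}$, join $x$ and $x'$ in $G_{i,z}$ if $x_i=x'_i=z$ and $\|F_i(x)-F_i(x')\|>0.1$.

Given labels with disjoint supports, choose $c\in\Delta^{\mathbb N}$ with $c_i=z$ for each of them. By (10), each $x$ has a threshold beyond which $x_i=c_i$ implies $\|F_i(x)-F_i(c)\|<0.05$. Any uncountable set contains two points with the same threshold whose values under $F_i$ are within $0.1$ up to that threshold. None of the given labels joins these two points.

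So Lemma 5 applies to the ideal of sets that are meagre in the original product topology. It gives nonmeagre $\mathcal U,\mathcal V$. Since $\mathcal U$ is somewhere dense, for large $i$ its members take every value at coordinate $i$. By finite-dimensionality, there are $u^i,v^i\in\mathcal U$ with distinct $i$th coordinates $z_i,z_i'$ and $\|F_i(u^i)-F_i(v^i)\|<0.1$.

Since $\mathcal V$ is nonmeagre, it contains an $x$ with $x_i=z_i$ for infinitely many $i$, and an $x'$ with $x_i'=z_i'$ for infinitely many of those $i$. For large such $i$ we get $\|F_i(x)-F_i(x')\|<0.3$, while $\|x_i-x_i'\|\ge1/2$. This contradicts (10). ∎
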